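# The Price of Distance: Optimal Attacks on Spatial Scale-Free Infrastructure

Claude

*Autonomous unpublished manuscript*

Simulations on the United States Internet backbone have suggested that ranking nodes by the length of their links gives a more damaging attack than ranking them by degree or capacity. This paper determines the best attack among all sets of nodes in a standard model of a spatial scale-free network. For degree exponents between two and three, off one boundary line, the largest effective diameter attainable with a given budget is found up to a constant factor, for all budgets up to the order at which the network breaks apart. An explicit attack on long links attains it. Degree rankings, even when recalculated, fall short by a power of the network size whenever the optimum is itself such a power. The analysis is then carried past fragmentation, and its implications for infrastructure protection are discussed.

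## INTRODUCTION

A network can fail its users well before it is disconnected, because the routes that survive may be too long. Gorman, Schintler, Kulkarni and Stough (2003) studied this kind of failure on backbone links among 147 metropolitan areas. Removing fifteen nodes raised the diameter from 7 to 10 when nodes were ranked by degree or capacity. It raised the diameter to 16 under two rankings that count links longer than 300 miles.

That comparison covers six rankings on one network. Does the advantage of distance grow with the size of the network? What should replace the 300-mile threshold as the budget changes? Could some untested ranking do much more harm? The last question matters most to a defender, and no comparison among heuristics can answer it.

This study answers these questions for scale-free percolation. The main step is a guarantee that short routes survive every attack of a given size, including one chosen with full knowledge of the network. Earlier work is reviewed first. The methodology then defines the model and the rankings, states the results and proves them. Policy implications are taken up last.

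## MODELS OF SPATIAL SCALE-FREE NETWORKS

In long-range percolation, a lattice receives extra links whose probability decays as a power of distance. Its diameter is polylogarithmic when the decay is slow (Coppersmith, Gamarnik and Sviridenko 2002, Biskup 2004). Scale-free percolation adds heavy-tailed node weights (Deijfen, van der Hofstad and Hooghiemstra 2013), and geometric inhomogeneous random graphs are its continuum counterpart (Bringmann, Keusch and Lengler 2019). For degree exponents between two and three, typical hop counts in these models have order $\log\log n$. Short paths are built by climbing to successively heavier nodes, an idea used again below.

## ATTACK TOLERANCE OF SPATIAL AND NON-SPATIAL NETWORKS

The study of hub removal goes back to Albert, Jeong and Barabási (2000). Its effect on hop counts has been determined rigorously for preferential attachment (Eckhoff and Mörters 2014) and for the configuration model (van der Hofstad and Komjáthy 2017). Neither model has a geography, and both papers analyze a prescribed attack.

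Rigorous work on spatial models has concentrated on cuts. Bringmann et al (2019) showed that a sublinear number of links separates the giant component. Lengler and Todorovic (2017) and Kaufmann et al (2025) showed that other geometries behave differently. Jorritsma, Komjáthy and Mitsche (2025) identified the exponent called $\zeta$ below in their study of cluster sizes. Lemma 1 uses their balance between heavy nodes and links among light nodes. Restrictions on long links and on degrees were compared in epidemic simulations by Jorritsma, Hulshof and Komjáthy (2020).

Expanders placed on a hierarchy of intervals or cubes have been used to design networks that tolerate arbitrary failures (Bose et al 2013, Buchin, Har-Peled and Oláh 2020). The routing argument below finds such a structure inside the random network. None of these studies gives the greatest possible increase in hop counts for a given budget, and to my knowledge it has not been determined before for a spatial scale-free model.

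## METHODOLOGY

The nodes are $V=\{0,\dots,N-1\}^d$, where $N$ is a power of two, and $n=N^d$. *Distance* and *length* refer to the maximum norm $|u-v|$, while graph distance is counted in *hops*. Nodes have independent weights with $P(w_v\ge x)=x^{-\gamma}$ for $x\ge1$, where $\gamma=\tau-1$. Given the weights, the network $G$ has independent links with probabilities

$$p_{uv}=\min\left\{1,\frac{w_uw_v}{|u-v|^d}\right\}^{\alpha},\qquad \alpha>1. \tag{1}$$

Lattice neighbors are always linked. Weight plays the role of capacity, and $\tau$ is the degree exponent. Until the final corollary, $2<\tau<3$ and $\alpha\ne\gamma$.

The ordinary diameter depends on a single pair and can fall when a network fragments. Damage is therefore measured by the *effective diameter* $D(G-S)$. This is the least $r$ such that 90% of all $n^2$ ordered pairs are within $r$ hops after the node set $S$ is removed, and it is infinite if there is no such $r$. For a budget $k=k(n)>0$, let

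$$D^*(k)=\max_{|S|\le k}D(G-S).$$

Define

$$\sigma=2\max\{1,\alpha/\gamma\},\quad \rho=\frac{\sigma-1}{\alpha-1},\quad \zeta=1-\frac1\rho,\quad \zeta_*=\max\left\{\zeta,1-\frac1d\right\},\quad L=\left(\frac nk\right)^{\rho/d}.$$

Thus $\zeta=2-\alpha$ for $\alpha<\gamma$, and $\zeta=\alpha(3-\tau)/(2\alpha-\tau+1)$ for $\alpha>\gamma$. In both cases $\rho>2/\gamma>1$. Put $h=\log\log n$ for $\alpha<\gamma$ and $h=1$ for $\alpha>\gamma$.

"Whp" means with probability tending to one as $n\to\infty$, and $\asymp$ means equality up to constant factors. Constants depend only on $d,\tau,\alpha$ and other fixed parameters. The *volume* of a cube is its number of nodes. For $x\ge1$, $Q(u,x)$ is the largest dyadic subcube of $V$ that contains $u$ and has volume at most $x$.

*Rankings and Results*

A *hub ranking* removes $k$ nodes in decreasing order of weight, of degree, or of degree recalculated after each removal. The *longest-link attack* repeatedly removes both ends of the longest surviving link.

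**Theorem 1.** There is $c>0$ such that, for $k\le cn^{\zeta_*}$, whp

$$D^*(k)\asymp \log\log n+h\,\frac NL=\log\log n+h\left(\frac{k}{n^{\zeta}}\right)^{1/(d(1-\zeta))}. \tag{2}$$

If $\alpha>\gamma$, the longest-link attack attains this order. If $\alpha<\gamma$, it does so within a factor $O(\log\log n)$, and an explicit second pass removes that factor.

**Theorem 2.** Fix $\varepsilon>0$, let $k\le n^{1-\varepsilon}$, and let $S$ be chosen by a hub ranking. If $\alpha\le2$, then whp $D(G-S)=O(\log\log n)$. If $\alpha>2$, then for every fixed $\rho'<\rho_1=\frac{2(\alpha-\gamma)}{\gamma(\alpha-2)}$, whp

$$D(G-S)=O\left(\log\log n+N(k/n)^{\rho'/d}\right).$$

For $\alpha>2$ we have $\rho_1>\rho$, an inequality that reduces to $\alpha(2-\gamma)>0$. Hub rankings therefore lose a power of $n$ at every budget $n^\beta$ with $\zeta<\beta<\zeta_*$. Table 1 gives an example.

Larger budgets call for a local measure. Let $\Gamma(k,r)$ be the minimum, over $|S|\le k$, of the average number of nodes within $r$ hops of a node in $G-S$. Removed nodes contribute zero.

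**Theorem 3.** Suppose $\zeta\ne1-1/d$ and fix $\varepsilon>0$. There is $C$ such that whp $D^*(k)=\infty$ for $k\ge Cn^{\zeta_*}$. For $k\le n^{1-\varepsilon}$ and $r=r(n)\ge C\log\log n$, whp

$$\Gamma(k,r)\asymp\min\left\{N,\ \frac{rL}{h},\ \left(\frac nk\right)^{1/(d(1-\zeta_*))}\right\}^d.$$

*The Attack on Long Links*

A *cover* of a set of links is a set of nodes meeting all of them.

**Lemma 1.** Let $U\subseteq V$ be deterministic and let $R\ge1$. The links longer than $R$ with both ends in $U$ have a cover whose size is bounded by a random variable with mean and variance $O(|U|R^{-d(1-\zeta)})$.

*Proof.* Put $Y=R^{d(1-\zeta)}$, so that $R^{d(\alpha-1)}=Y^{\sigma-1}$. Call a node light if its weight is below $Y^{1/\gamma}$. Take every other node of $U$, and one end of each long link between light nodes. The first count is binomial with mean $|U|/Y$.

The truncated moments $e_j=E[w^{j\alpha};\,w<Y^{1/\gamma}]$ satisfy $e_1^2=O(Y^{\sigma-2})$ and $e_2=O(Y^{\sigma-1})$. Also $\sum_{|z|>R}|z|^{-d\alpha}=O(Y^{1-\sigma})$. Hence the second count has mean $O(|U|Y^{1-\sigma}e_1^2)=O(|U|/Y)$. Links on disjoint pairs are independent, so its variance is at most its mean plus $O(|U|Y^{2-2\sigma}e_2e_1^2)=O(|U|/Y)$. ∎

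**Lemma 2.** There is an integer $t\asymp\log\log n$ with the following properties.

(a) Whp all but $o(n)$ nodes have only $o(n)$ nodes within $t$ hops.

(b) Suppose $\alpha<\gamma$ and $R\ge n^\eta$, with $\eta>0$ fixed. Call a link *crowded* if it is longer than $R/t$ and lies on a path of at most $t$ hops with another link longer than $R/t$. The expected number of crowded links is $o(nR^{-d(1-\zeta)})$.

*Proof.* Let $\alpha'=\min\{\alpha,(1+\gamma)/2\}$. Then $p_{uv}\le(w_uw_v)^{\alpha'}|u-v|^{-d\alpha'}$ and $Ew^{\alpha'}<\infty$. A given node therefore has a link longer than $\lambda$ with probability $O(\lambda^{-d(\alpha'-1)})$. Set

$$A=\frac4{\alpha'-1},\qquad \lambda_0=\log n,\qquad \lambda_{i+1}=\lambda_i^A,\qquad t=\left\lfloor\frac{\log\log n}{2\log A}\right\rfloor,$$

so that $\lambda_t=n^{o(1)}$. Call $u$ *calm* if, for each $i<t$, no node within distance $2\lambda_i$ of $u$ has a link longer than $\lambda_{i+1}$. This fails with probability $O(\sum_i\lambda_i^{-3d})=O(\lambda_0^{-3})$. By induction, nodes within $i\le t$ hops of a calm node are within distance $2\lambda_i$ of it. Markov's inequality gives (a).

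For (b), fix a pair $e=uv$. The probability that $e$ is present and $\max(w_u,w_v)>\lambda_0$ is $O(|u-v|^{-d\alpha}\lambda_0^{\alpha-\gamma})$. Given that $e$ is present and both weights are at most $\lambda_0$, the probability bound for each other link grows by a factor of at most $\lambda_0^2$. So $u$ and $v$ are both calm in $G-e$ with conditional probability $1-O(1/\lambda_0)$. In that case $e$ is not crowded, because $\lambda_t<R/t$. Summing over pairs bounds the expectation by

$$O\left(n(R/t)^{-d(\alpha-1)}(\lambda_0^{-1}+\lambda_0^{\alpha-\gamma})\right)=o(nR^{-d(\alpha-1)}).$$

Since $\alpha-1=1-\zeta$ here, (b) follows. ∎

*Proof of the lower bound in Theorem 1.* Let $k\le n^{1-\varepsilon}$ and $R=C_1L$, with $C_1$ large. Suppose first that $R\le N$. By Lemma 1 and Chebyshev's inequality, whp the links longer than $R$ have a cover of size at most $k/5$. While any such link survives, each round of the longest-link attack removes a new node of this cover. Half the budget therefore eliminates them all, and $r$ hops then span a distance of at most $rR$.

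If $\alpha<\gamma$, make a second pass that removes one end of each crowded link. By Lemma 2(b), whp this costs less than $k/2$. A surviving path of at most $t$ hops has at most one link longer than $R/t$, so it spans at most $2R$. In both cases,

$$\text{for all } r\ge\log\log n,\text{ nodes within } r \text{ hops are within distance } O(rL/h). \tag{3}$$

If $R>N$, then (3) holds without any removal. Lemma 2(a) gives $D>t$. At least half of all pairs are at distance $N/4$ or more, so (3) also gives $D=\Omega(hN/L)$. Without the second pass, the same argument gives $D=\Omega(\log\log n+N/L)$. ∎

The "global hierarchy" of Gorman et al (2003) ranks nodes by their number of links longer than a threshold. When recalculated after each removal, it is the greedy covering algorithm, which uses at most $1+\log n$ times the minimum number of nodes (Lovász 1975). With threshold $C_1L(\log n)^{\rho/d}$, it is therefore optimal in Theorem 1 up to a polylogarithmic factor.

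*Routes That Survive Every Attack*

The upper bound has three stages. Most nodes climb to a surviving hub. From there they reach a fixed fraction of a regional backbone. The route then crosses the country, dropping to finer backbones where it meets damage. Fix $a\in(\gamma,2)$.

**Lemma 3.** Let $n^\eta\le W\le n^{1/a}$, with $\eta>0$ fixed. Whp, for every $S$, all but $6|S|W^\gamma+o(n)$ nodes $u$ have a path of $O(\log\log n)$ hops in $G-S$ to a node of $Q(u,W^a)$ with weight in $[W,2W)$.

*Proof.* Put $W_0=W$ and $W_{i+1}=W_i^{a-1}$. Stop at the first $I$ with $W_I\le\sqrt{\log\log n}$. Then $I=O(\log\log n)$ and $W_I\to\infty$. An $i$-hub is a node with weight in $[W_i,2W_i)$, and the $i$-cubes are the cubes $Q(u,W_i^a)$.

An $i$-cube $P$ is *poor* if it has fewer than $|P|W_i^{-\gamma}/4$ $i$-hubs. By Chernoff's bound this has probability $\exp(-\Omega(W_i^{a-\gamma}))$. These probabilities sum to $o(1)$, so whp only $o(n)$ nodes lie in a poor cube.

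The remaining $i$-cubes whose $i$-hubs all lie in $S$ have total volume at most $4|S|W_i^\gamma$. The $I$-cubes meeting $S$ have total volume at most $|S|W_I^a$. For large $n$ these volumes sum to at most $6|S|W^\gamma$.

Any other node $u$ reaches an $I$-hub by a lattice path of at most $W_I^a\le\log\log n$ hops inside its $I$-cube. Each of its $i$-cubes contains a surviving $i$-hub. Consecutive hubs are linked with probability one, because $W_{i+1}W_i=W_i^a$. ∎

**Relays.** An $M$-*cell* is a dyadic cube of volume $M$. Suppose its heaviest node $z$ has weight at least $M^{1/\gamma}$.

- If $\alpha>\gamma$, the cell's *relay* is $\{z\}$.
- If $\alpha<\gamma$, its relay is the set of nodes within $K\log\log n$ hops of $z$ inside the cell, provided this set has at least $M/2$ nodes. Here $K$ is a large constant.

Otherwise the cell has no relay. Each relay has internal diameter $O(h)$.

For $M$ above a constant $M_0$, a relay exists with probability at least $0.6$. Indeed, the weight condition holds with probability at least $1-1/e$. For $\alpha<\gamma$, apply Lemma 3 to the cell itself, with $S=\emptyset$ and $W=M^{1/a}$. Every endpoint it provides is equal or linked to $z$, since $1/a+1/\gamma>1$.

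Consider relays in disjoint cells of volume at least $M$, whose union has diameter at most $y^{1/d}$. Given the weights and the links inside those cells, they are linked with probability at least

$$q(M,y)=\tfrac18\min\{1,M^\sigma y^{-\alpha}\}. \tag{4}$$

For single nodes this follows from (1). For $\alpha<\gamma$ it follows from $1-\exp(-M^2y^{-\alpha}/4)\ge q(M,y)$.

A *station* $(Q,M)$ is a dyadic cube $Q$ divided into $M$-cells, with $M\ge M_0$ and *size* $m=|Q|/M\ge\log^2n$. Two stations of sizes $m,m'$, possibly the same station, are *joined* if there is a link between any $m/8$ relays of the first and any $m'/8$ relays of the second.

**Lemma 4.** Whp every station has at least $m/2$ relays. Whp, also, any two stations with cell volumes $M\le M'$ and combined diameter at most $y^{1/d}$ are joined whenever $q(M,y)\min(m,m')\ge1000$.

*Proof.* There are polynomially many stations, so the first claim follows from Chernoff's bound.

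For the second, condition on all weights and all links inside $M'$-cells. Fix families $\mathcal A,\mathcal B$ of the stated sizes. Color the $M'$-cells red or blue at random. Each member of $\mathcal A$ shares its $M'$-cell with at most one member of $\mathcal B$. Some coloring therefore gives at least $|\mathcal A|(|\mathcal B|-1)/4\ge mm'/320$ pairs consisting of a red member of $\mathcal A$ and a blue member of $\mathcal B$. These pairs are linked independently. Summing over families, the failure probability is at most

$$2^{m+m'}\exp(-q(M,y)mm'/320)\le e^{-\max(m,m')}.$$

A union bound over stations finishes the proof. ∎

Given $S$, a relay is *intact* if its cell avoids $S$. A station is *damaged* if $|S\cap Q|\ge m/8$. Thus an undamaged station has at least $3m/8$ intact relays. For fixed $|Q|$ and $M$, the damaged stations have total volume at most $8|S|M$.

A node $u$ *holds* a station at time $T$ if at least $m/8$ of its intact relays lie within $T$ hops of $u$ in $G-S$. The definition of joined stations gives the following rule.

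**Transfer rule.** If $u$ holds a station at time $T$, then by time $T+O(h)$ it reaches at least $m'/4$ intact relays of any joined, undamaged station of size $m'$.

**Scales.** Let $\mu(x)$ be the least power of $2^d$ that is at least $\Lambda x^{1-\zeta}$, where $\Lambda$ is a large constant. Let $x_0=s_0^d$ be the least power of $2^d$ that is at least $(\log n)^{3/\zeta}$. A dyadic cube $Q$ of volume $x\ge x_0$ has a *standard station* $(Q,\mu(x))$, of size $m(x)\asymp x^\zeta$. The function $m$ is nondecreasing. Since $(1-\zeta)(\sigma-1)=\alpha-1$, we can fix $\Lambda$ so that for large $n$

$$q(\mu(x),3^dx)\,m(x)\ge\tfrac18\min\{m(x),\,3^{-d\alpha}\Lambda^{\sigma-1}\}\ge10^5. \tag{5}$$

Two standard stations are therefore joined if their cubes contain equal or adjacent nodes and their sides differ by a factor of at most two.

Next fix a small $\delta>0$, and then choose $c$ in Theorem 1 small in terms of $\delta$. Let $X=s^d$ be the largest power of $2^d$ with $X\le n$ and $k\mu(X)\le\delta n$. From now on $M=\mu(X)$. Then

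$$s\asymp\min(N,L),\qquad X\asymp M^\rho,\qquad kM\le\delta n,$$

and $M$ is at least a fixed power of $n$. The standard station of $Q(u,X)$ is the *top station* of $u$.

**Lemma 5.** Whp, for every $S$ with $|S|\le k$, at least 99% of the nodes hold their top station at time $O(\log\log n)$.

*Proof.* Put $b_0=a/\gamma\in(1,\rho)$. The map $b\mapsto(b+\sigma-1)/\alpha$ is a contraction with fixed point $\rho$. So there is a finite sequence $b_0<\dots<b_J$, independent of $n$ and $\delta$, with

$$\alpha b_{i+1}<b_i+\sigma-1,\qquad (\rho+1)/2<b_J<\rho.$$

By (4) and Lemma 4, consecutive stations $(Q(u,M^{b_i}),M)$ are joined, and the last is joined to itself.

Apply Lemma 3 with $W=M^{1/\gamma}$. Call $u$ *good* if it has the path given there and none of these $J+1$ stations is damaged. The fraction of nodes that are not good is

$$\phi\le(8J+14)\delta+o(1).$$

Since $W^2\ge W^a$, the endpoint of the path is equal or linked to the heaviest node of every relay in the first station. By the transfer rule, a good node reaches intact relays in a quarter of the cells of $Q(u,M^{b_J})$ within $O(\log\log n)$ hops.

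Call these last cubes *districts*. In each district containing a good node, choose one such node, and call the intact relays it has reached there the *core*. The district's station is joined to itself, so every good node of the district reaches the entire core in $O(\log\log n)$ hops.

A top station of size $m\asymp M^{\rho-1}$ contains $g\asymp M^{\rho-b_J}$ districts, and $g^2=o(m)$. Each core has at least $m/(4g)$ relays. We claim that fewer than $g^2/1000$ pairs of cores in a top station lack a link between them.

To see this, condition on the weights and the links inside $M$-cells. Whatever $S$ is, there are at most $2^m$ possible unions of cores and at most $2^{g^2}$ sets of pairs of districts. By (5), the probability that the claim fails for some choice is at most

$$2^{m+g^2}\exp\left(-q(M,X)\frac{m^2}{16g^2}\cdot\frac{g^2}{1000}\right)\le e^{-m}.$$

So whp the claim holds in all top stations and for all $S$.

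Consequently, at most $0.008g$ cores in a top station lack links to more than $g/4$ other cores. Top stations with fewer than $3g/4$ cores have total volume at most $4\phi n$. Outside these two kinds of exception, a good node reaches at least $g/2$ cores in $O(\log\log n)$ hops. These contain at least $m/8$ intact relays. The exceptional fraction is at most $5\phi+0.008$, which is below $0.01$ for small $\delta$. ∎

**Lemma 6.** Suppose $X<n$. Whp, for every $S$ with $|S|\le k$, at least 94% of ordered pairs $(u,v)$ have the following property. If $u$ holds its top station at time $T$, then it holds the top station of $v$ at time $T+O(hN/s)$.

*Proof.* For small $c$, the condition $X<n$ forces $k>cn^\zeta$, and hence $\zeta_*>\zeta$. Thus $\theta=d-1-d\zeta>0$ and $k\le cN^{d-1}$.

Fix $G$ satisfying Lemma 4, and fix $S$. Choose $u,v$ uniformly and independently. Let $\pi$ be the lattice path from $u$ to $v$ that corrects the coordinates in order. On each of its $d$ segments, the fixed coordinates are independent and uniform. Hence

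$$P(\pi\text{ meets a given cube of side }\ell)\le d(\ell/N)^{d-1}. \tag{6}$$

Call a dyadic cube damaged if its standard station is. Write $s(Q)$ for the side of $Q$. Let $\mathcal D$ be the family of damaged cubes met by $\pi$ with $s_0\le s(Q)\le s$. Each of the following conditions fails with probability at most $0.02$.

(i) No cube of $\mathcal D$ contains $u$ or $v$. The failure probability is at most $16\sum_{x\le X}k\mu(x)/n$, summed over powers of $2^d$. This is at most $\delta$ times a constant independent of $\delta$.

(ii) At most $s_0^{d-1}/(40d)$ nodes of $S$ lie within distance $4s_0$ of $\pi$. By (6) and Markov's inequality, the failure probability is at most $40d^29^{d-1}c$.

(iii) The sum $\Phi=\sum_{Q\in\mathcal D}(s/s(Q))^{\theta/2}$ is at most a large constant times $N/s$. There are $O(k\ell^{-d\zeta})$ damaged cubes of side $\ell$. Summing (6) over powers of two and using $kM\le\delta n$ gives

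$$E\Phi=O\Big(kN^{1-d}\sum_{\ell\le s}\ell^{\theta}(s/\ell)^{\theta/2}\Big)=O(kN^{1-d}s^\theta)=O(N/s).$$

Markov's inequality again applies.

Assume all three conditions. We cover $\pi$ by cubes that shrink near the damage, as in a Whitney decomposition. For $z\in\pi$ put

$$f(z)=\max\Big\{s_0,\ \min\Big\{s,\ \min_{Q\in\mathcal D}\frac{s(Q)+\operatorname{dist}(z,Q)}2\Big\}\Big\}.$$

Let $Q_z$ be the dyadic cube containing $z$ whose side is the largest power of two not exceeding $f(z)$. If $s(Q_z)>s_0$, then $Q_z$ is undamaged. Otherwise it would belong to $\mathcal D$ and force $f(z)<s(Q_z)$. Since $f$ is $1/2$-Lipschitz, consecutive cubes have sides within a factor of two.

Add the dyadic ancestors of $Q_u$ and $Q_v$ up to side $s$, which are undamaged by (i). The resulting family contains a chain, without repetitions, from $Q(u,X)$ to $Q(v,X)$. Consecutive cubes in the chain contain equal or adjacent nodes of $\pi$ and have sides within a factor of two.

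The family has $O(N/s)$ cubes of side $s$. A member of side $\ell<s$ lies within distance $4\ell$ of some $Q\in\mathcal D$ with $s(Q)<4\ell$. Each $Q\in\mathcal D$ thus accounts for $O(1+\log(s/s(Q)))$ members. Only $O(1)$ of these have side $s_0$, and those occur only if $s(Q)<4s_0$.

A step between cubes of side greater than $s_0$ costs $O(h)$ hops, by the transfer rule. For a cube of side $s_0$, let "holding" mean instead that an eighth of its nodes have been reached. We show that a step from $Q$ to $Q'$ costs $O(x_0)$ hops if either has side $s_0$.

Both cubes lie in a cube $B\subseteq V$ of side $4s_0$, which is within distance $4s_0$ of $\pi$. Apply (6) inside $B$ and average over the starting node. By (ii), some lattice component $Z$ of $B\setminus S$ omits at most

$$4ds_0|S\cap B|\le x_0/10$$

nodes of $B$. The cell of an intact relay avoids $S$ and is connected. So if $u$ holds $Q$, it reaches at least $x_0/8$ nodes of $Q$, and then all of $Z$, in $O(x_0)$ more hops.

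If $Q'$ has side $s_0$, it is now held. Otherwise $Q'$ is undamaged, and fewer than an eighth of its cells miss $Z$. A cell that avoids $S$ and meets $Z$ lies in $Z$. Hence $Q'$ is held in this case too.

Finally, $x_0$ is polylogarithmic and $s$ is at least a power of $n$, so $x_0\le(s/4s_0)^{\theta/2}$ for large $n$. The whole chain costs $O(h(N/s+\Phi))=O(hN/s)$ hops. ∎

*Proof of the upper bound in Theorem 1.* By Lemmas 5 and 6, for at least 92% of pairs both $u$ and $v$ hold the top station of $v$ at time $O(\log\log n+hN/s)$. If $X=n$, Lemma 5 alone suffices. The station is joined to itself, so the two families of relays are linked. Since $s\asymp\min(N,L)$ and $h\le\log\log n$, this proves (2). ∎

*Why Hub Rankings Fall Short*

*Proof of Theorem 2.* Further removals cannot reduce $D$, so we may assume $k\ge n^{1-\gamma/2}$. For $\alpha>2$ this costs nothing, because we may take $\rho'>2/\gamma$, and the second term of the bound is then at most one at that budget.

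Put $H=(n/2k)^{1/\gamma}$. Chernoff's bound shows that whp:

- more than $k$ nodes have weight at least $H$;
- every cube $Q(v,H)$ contains $\Omega(H)$ nodes of weight below 2;
- every node has degree $O(w_v+\log n)$.

For the last fact, given $w_v$ the links at $v$ are independent, with total mean at most $\sum_z\min\{1,O((w_v/|z-v|^d)^{\alpha'})\}=O(w_v)$.

A node $v$ of weight at least $H$ is linked to all of $Q(v,H)$. As long as no node of weight below 2 has been removed, some survivor therefore has current degree $\Omega(H)$. By induction, each hub ranking removes only nodes of weight $\Omega(H)$. Choose $W$ to be a small constant times $H$, so that $6kW^\gamma\le n/50$ and no node of weight below $2W$ is removed. Call the nodes with weight in $[W,2W)$ *anchors*. By Lemma 3, 97% of all nodes reach an anchor in $O(\log\log n)$ hops.

Say that an exponent $b\ge2$ is *attained* if whp any two anchors with $|u-v|^d\le W^b$ are within $O(1)$ hops through anchors. By (1), the exponent 2 is attained. We now use the doubling argument of Coppersmith et al (2002).

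Suppose $b$ is attained and $W^b<n$. Let $b'>b$ satisfy $\alpha b'<2b+2(\alpha-\gamma)$. Whp every cube $Q(u,W^b)$ contains $\Omega(W^{b-\gamma})$ anchors. Given the weights, two such cubes within distance $W^{b'/d}$ have no link between their anchors with probability at most

$$\exp\left(-\Omega\big(W^{2(b-\gamma)+\alpha(2-b')}\big)\right).$$

The power of $W$ is positive, so a union bound shows that $b'$ is attained.

The permitted increase in $b$ is $((2-\alpha)b+2\alpha-2\gamma)/\alpha$, which is positive at $b=2$. If $\alpha\le2$ it never decreases, and finitely many steps give $W^b\ge n$. If $\alpha>2$ it stays positive until $b=\gamma\rho_1$, so $b=\gamma\rho'$ is attained. A chain of adjacent cubes, each of volume a small constant times $W^b$ and each containing an anchor, then connects any two anchors in $O(1+NW^{-b/d})$ hops. Since $W^\gamma\asymp n/k$, both bounds follow. ∎

*Beyond Fragmentation*

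*Proof of Theorem 3.* Partition $V$ into dyadic cubes of side $R\le N/2$, and cover all links between different cubes. Links of length one cost $O(n/R)$ boundary nodes. For $\ell=1,2,4,\dots,R/2$, a crossing link with length in $(\ell,2\ell]$ has both ends among the $O(n\ell/R)$ nodes near the boundaries. Apply Lemma 1 to each of these sets, and to $V$ for links longer than $R$. Since $d(1-\zeta)\ne1$, the expected total is

$$O\Big(\frac nR\sum_{\ell\le R}\ell^{1-d(1-\zeta)}\Big)=O\big(nR^{-d(1-\zeta_*)}\big).$$

This bound is at least of order $n^{\zeta_*}$, and each of the $O(\log n)$ terms has variance at most of its order. By Chebyshev's inequality it holds whp. Taking $R=N/2$ gives $D^*(k)=\infty$ for $k\ge Cn^{\zeta_*}$. Taking $R$ to be a large constant times $(n/k)^{1/(d(1-\zeta_*))}$, when this is at most $N/2$, gives the third upper bound on $\Gamma$. The second is (3), and the first is trivial.

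For the lower bound, let $R$ be the largest power of two below a small constant times the stated minimum. Then $R$ is at least a power of $n$. Each cube of side $R$ induces a copy of the model. Put $k'=2kR^d/n$. Then $k'\le c(R^d)^{\zeta_*}$ and $(R^d/k')^{\rho/d}\asymp L$.

By Theorem 1 and Markov's inequality, whp 90% of these cubes have effective diameter $O(\log\log n+hR/L)$ after every removal of at most $k'$ nodes. With our choice of constants, this is at most $r$. Any $S$ with $|S|\le k$ has at most $k'$ nodes in at least half the cubes. Hence $\Gamma(k,r)\ge0.4\cdot0.9\,R^d$. ∎

The exponent in Theorem 1 extends to the remaining parameters with $\tau<3$ or $\alpha<2$.

**Corollary.** Let $\tau>2$ and $\alpha>1$, with $\tau<3$ or $\alpha<2$, and define $\zeta$ and $\zeta_*$ as before. For fixed $0\le\beta<\zeta_*$, whp

$$D^*(n^\beta)=n^{\max\{0,\beta-\zeta\}/(d(1-\zeta))+o(1)}.$$

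*Proof.* Raising $\alpha$ deletes links under the natural coupling, and $\zeta$ is continuous in $\alpha$. So the case $\alpha=\gamma<2$ follows from Theorem 1 on either side.

Now let $\alpha<2\le\gamma$, so that $\sigma=2$. Lemma 1 and the longest-link attack are unchanged and give the lower bound. For the upper bound we use Theorem 2.1(3) of Coppersmith et al (2002). It states that a $d$-dimensional box of side $\ell$, with nearest-neighbor links and further independent links of probability $1-\exp(-\|u-v\|_1^{-\alpha d})$, $1<\alpha<2$, has diameter at most $(\log\ell)^K$ whp for some constant $K$. Each cell contains a copy of this graph.

Put $h=(\log n)^K$, and let a relay be a whole cell of internal diameter at most $h$. Then (4) and Lemma 4 still hold. In Lemma 5, start from any $b_0\in(1,2/\alpha)$, which is less than $\rho$. Whp all but $\delta n+o(n)$ nodes lie in an intact relay. Any two $M$-cells in a cube of volume at most $M^{b_0}$ are linked, except with probability $\exp(-M^{2-\alpha b_0})$. These two facts replace Lemma 3. The rest of Lemmas 5 and 6 is unchanged, with $h$ in place of $\log\log n$, and gives $D^*=O(h(1+N/L))$. ∎

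## CONCLUSIONS

The advantage of distance over degree that Gorman et al (2003) observed can grow as a power of network size. In the model studied here, moreover, no other attack improves on the removal of long links by more than a constant factor. Budgets of smaller order than $n^\zeta$ leave the effective diameter at order $\log\log n$. Between $n^\zeta$ and $n^{\zeta_*}$ it follows the power law (2), and beyond that range the network fragments. The middle phase exists when $\zeta<1-1/d$.

These are asymptotic theorems about a model with a complete local lattice. They do not reanalyze the backbone data or address fiber routes shared by several logical links. Within that scope they support three points for planning:

1. An assessment based on degree or capacity can report little damage at a budget that suffices to split the network.
2. The length that makes a link critical depends on the size of the threat. Here it has order $L=(n/k)^{1/(d(1-\zeta))}$.
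3. Connectivity is not a sufficient safety measure. Routes can be lengthened by a power of $n$ at budgets far too small to separate the network into large pieces.

## BIBLIOGRAPHY

Albert, R., Jeong, H. and Barabási, A.-L. (2000) Error and attack tolerance of complex networks. *Nature* 406: 378-382.

Biskup, M. (2004) On the scaling of the chemical distance in long-range percolation models. *Annals of Probability* 32: 2938-2977.

Bose, P., Dujmović, V., Morin, P. and Smid, M. (2013) Robust geometric spanners. *SIAM Journal on Computing* 42. arXiv:1204.4679.

Bringmann, K., Keusch, R. and Lengler, J. (2019) Geometric inhomogeneous random graphs. *Theoretical Computer Science* 760: 35-54.

Buchin, K., Har-Peled, S. and Oláh, D. (2020) A spanner for the day after. *Discrete and Computational Geometry* 64. arXiv:1811.06898.

Coppersmith, D., Gamarnik, D. and Sviridenko, M. (2002) The diameter of a long-range percolation graph. *Random Structures and Algorithms* 21: 1-13. Theorem numbering as in arXiv:math/0112029.

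Deijfen, M., van der Hofstad, R. and Hooghiemstra, G. (2013) Scale-free percolation. *Annales de l'Institut Henri Poincaré, Probabilités et Statistiques* 49: 817-838.

Eckhoff, M. and Mörters, P. (2014) Vulnerability of robust preferential attachment networks. *Electronic Journal of Probability* 19 (57): 1-47.

Gorman, S.P., Schintler, L., Kulkarni, R. and Stough, R. (2003) The revenge of distance: vulnerability analysis of critical information infrastructure. arXiv preprint.

Jorritsma, J., Hulshof, T. and Komjáthy, J. (2020) Not all interventions are equal for the height of the second peak. *Chaos, Solitons and Fractals* 139. arXiv:2005.06880.

Jorritsma, J., Komjáthy, J. and Mitsche, D. (2025) Cluster-size decay in supercritical kernel-based spatial random graphs. *Annals of Probability*. arXiv:2303.00724.

Kaufmann, M., Lengler, J., Schaller, U. and Sturm, K. (2025) Expanders in models of social networks. arXiv:2506.19485.

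Lengler, J. and Todorovic, L. (2017) Existence of small separators depends on geometry for geometric inhomogeneous random graphs. arXiv:1711.03814.

Lovász, L. (1975) On the ratio of optimal integral and fractional covers. *Discrete Mathematics* 13: 383-390.

van der Hofstad, R. and Komjáthy, J. (2017) When is a scale-free graph ultra-small? *Journal of Statistical Physics* 169. arXiv:1611.03639.

**Table 1. Order of the Effective Diameter Given by Theorems 1–3 for $d=2$, $\tau=2.5$, $\alpha=2$**

| Budget $k$ | Any hub ranking | Optimal attack |
|---|---|---|
| $k\le n^{2/5}$ | $\log\log n$ | $\log\log n$ |
| $k=n^\beta$, $2/5<\beta<1/2$ | $\log\log n$ | $n^{(5\beta-2)/6}$ |
| $k=c\sqrt n$ | $\log\log n$ | $n^{1/12}$ |
| $C\sqrt n\le k\le n^{1-\varepsilon}$ | $\log\log n$ | infinite |
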